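\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\op{\mathsf{o}}
\def\cl{\mathsf{c}}

\begin{document}

\begin{center}
{\large\bf Growth Constants of Matchings Avoiding Neighbor Patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3mm \noindent \textbf{Abstract.}
We study matchings that avoid an arbitrary finite set of connected neighbor
patterns. When the patterns prescribe adjacencies among openers and among
closers, we prove that the number of avoiding perfect matchings with $n$ arcs is
either $1$ or $n!\,\mu^{n+o(n)}$, where $\mu$ is a computable number between
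$2^{-5/2}$ and $2$. For partial matchings, with adjacencies of all kinds, we
prove that the growth rate exists at every density of singletons except possibly
one. When each pattern lies on a single run of openers or closers, $1/\mu$ is the
area of an explicit plane region. Zagier's constant $6/\pi^2$ for Stoimenow's
matchings is a special case.

\section{Introduction}

The subject of this paper is the number of matchings that avoid a given set of
neighbor patterns. A partial matching of $[V]=\{1,\ldots,V\}$ is a set of
disjoint pairs $i<j$, called arcs. We call $i$ an opener, $j$ a closer, and each
the partner of the other. The remaining vertices are singletons, and a matching
without singletons is perfect. Two arcs with openers $i$ and $i+1$ form a left
nesting if the partner of $i$ is the larger one, and a left crossing otherwise.
Right nestings and right crossings are defined symmetrically. A closer followed
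immediately by an opener is a neighbor alignment.

Stoimenow \cite{Sto} bounded the number of Vassiliev invariants by counting
perfect matchings without left or right nestings; see also \cite{BR}. Zagier
\cite{Zag} found their generating function and showed that there are
asymptotically $C\sqrt n\,n!\,(6/\pi^2)^n$ of them with $n$ arcs.
Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{BCDK} related these matchings
to $(2+2)$-free posets. Claesson and Linusson \cite{CL} showed that exactly $n!$
matchings have no left nestings. Chen, Fan and Zhao \cite{CFZ} introduced
neighbor alignments and enumerated three classes of partial matchings avoiding
them. For later work, see \cite{HJ,Lev,MKYY}.

These results treat particular short patterns, and the asymptotics come from
exact formulas. It is natural to ask what happens for arbitrary patterns, where
no formula is available. For permutations, the existence of a growth constant was
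proved by Arratia \cite{Arr} for a classical pattern and by Elizalde \cite{Eli}
for a consecutive pattern, in both cases by Fekete's lemma. That lemma does not
apply here. Concatenating two matchings loses a binomial coefficient on the scale
$n!$, and deleting arcs can create new occurrences.

We use the following general notion. A \emph{bond} of a partial matching is a
pair $\{i,i+1\}$ of vertices that are not singletons. It is a \emph{left bond} if
both are openers and a \emph{right bond} if both are closers. A \emph{neighbor
pattern} is a perfect matching of $[2j]$, $j\ge2$, in which some bonds are
marked. An \emph{occurrence} of it in $M$ is an increasing map from $[2j]$ to the
vertices of $M$ that sends arcs to arcs and marked bonds to bonds. The occurrence
\emph{uses} these arcs and bonds of $M$. A pattern is \emph{connected} if its
arcs and marked bonds form a connected graph on $[2j]$. It is \emph{pure} if
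every marked bond is a left or a right bond. The five patterns above are
connected, and all but the neighbor alignment are pure. The three-arc patterns in
which one arc takes part in both a marked left nesting and a marked right nesting
are also pure and connected.

For a set $\Pi$ of patterns, let $a(k,s)$ be the number of partial matchings with
$k$ arcs and $s$ singletons that have no occurrence of a member of $\Pi$, and put
$a_n=a(n,0)$. Call $\Pi$ \emph{degenerate} if it contains both the left nesting
and the left crossing, or both the right nesting and the right crossing. If such
a set consists of pure connected patterns, then $a_n=1$, since openers and
closers must alternate. Our main theorem covers every other finite set of pure
connected patterns.

\begin{theo}\label{t1}
Let $\Pi$ be a finite nondegenerate set of pure connected patterns. There is a
number $\mu=\mu(\Pi)$ with $2^{-5/2}\le\mu\le2$ such that
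\[
a_n=n!\,\mu^n\exp\Big(O\Big(\frac{n\log\log n}{\sqrt{\log n}}\Big)\Big).
\]
The implied constant is effective, so $\mu$ is a computable real number.
\end{theo}

The lower bound $a_n\ge n!\,(2^{-5/2}-o(1))^n$ holds for infinite $\Pi$ as well.
Hence an estimate for Vassiliev invariants that is obtained, like Stoimenow's, by
forbidding pure connected patterns can improve on Zagier's by at most an
exponential factor, however many patterns are used.

A connected pattern with $j$ arcs has at least $j-1$ marked bonds. If it has
exactly $j-1$, we call it a \emph{tree pattern}. Only these patterns affect
$\mu$.

\begin{theo}\label{t2}
Let $\Pi$ be as in Theorem \ref{t1}, and let $\Pi_0$ be the set of its tree
patterns. Then $\mu(\Pi)=\mu(\Pi_0)$. Moreover, $\mu(\Pi)<2$ if and only if
$\Pi_0$ is nonempty.
\end{theo}

For partial matchings we can drop purity, so that neighbor alignments are
included.

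\begin{theo}\label{t3}
Let $\Pi$ be any finite set of connected patterns. There are a threshold
$\sigma_0\in[0,2]$ and a continuous nondecreasing function
$\Phi:(\sigma_0,\infty)\to(0,\infty)$ such that, as $k\to\infty$ and
$s/k\to\sigma$,
\[
\Big(\frac{a(k,s)}{k!}\Big)^{1/k}\longrightarrow
\begin{cases}\Phi(\sigma),&\sigma>\sigma_0,\\ 0,&\sigma<\sigma_0.\end{cases}
\]
\end{theo}

Finally, we evaluate $\mu$ when each pattern has all its bonds on one side. Let
$\A$ and $\B$ be sets of permutations of length at least two, possibly infinite.
Forbid consecutive openers whose partners are in the relative order of a member
of $\A$, and consecutive closers whose partners are in the relative order of a
member of $\B$. This defines a set $\Pi(\A,\B)$ of pure connected patterns. Let
$p_j$ and $q_j$ count the permutations of $[j]$ that avoid $\A$ and $\B$,
respectively, as consecutive patterns. Put
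\[
P(x)=\sum_{j\ge0}p_j\frac{x^j}{j!},\qquad Q(y)=\sum_{j\ge0}q_j\frac{y^j}{j!},
\]
with the value $\infty$ where a series diverges.

\begin{theo}\label{t4}
If $\Pi(\A,\B)$ is nondegenerate, then $(a_n/n!)^{1/n}\to1/A$, where $A$ is the
area of the region
\[
\{(x,y)\colon\ x>0,\ y>0,\ (P(x)-1)(Q(y)-1)\le1\}.
\]
\end{theo}

For Stoimenow's matchings the region is $(e^x-1)(e^y-1)\le1$, and its area is
$\pi^2/6$. We stress that our results determine $a_n$ only up to a
subexponential factor, so in this one case they are less precise than Zagier's
theorem. They give no new bound on Vassiliev invariants.

Section 2 shows that a few occurrences can be removed from a matching at small
cost. Section 3 transfers a family of avoiding matchings from one size to
another, creating only a few occurrences. These two steps are combined in
Section 4 to prove Theorems \ref{t1}--\ref{t3}. Section 5 proves Theorem
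\ref{t4}. Throughout, $0<\delta\le1/10$ and $\eta(\delta)=\delta\log(1/\delta)$.

\section{Separators}

In this section $\Pi$ is a nondegenerate set of pure connected patterns, not
necessarily finite. Our aim is to destroy bonds by inserting new arcs. The new
arcs must not create occurrences, and they must be free enough to contribute their
share of $n!$.

Choose one of the left nesting and the left crossing that is not in $\Pi$, and do
the same on the right. Call these two patterns \emph{permitted}. Two arcs form a
\emph{harmless pair} if they form a permitted pattern and neither arc meets any
further left or right bond. Since the members of $\Pi$ are pure and connected, no
occurrence uses an arc of a harmless pair.

The \emph{word} of a perfect matching has a letter $\op$ for each opener and a
letter $\cl$ for each closer. Consider $3d$ vertices with word $(\op\op\cl)^d$,
together with $d$ closers placed anywhere to their right. They can be matched in
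$(d+1)!\,d!$ ways, since the $i$-th closer of $(\op\op\cl)^d$ has $i+1$ available
openers. Exchanging the partners of two adjacent openers turns a nesting into a
crossing and conversely. So in exactly
\begin{equation}\label{gd}
g(d)=\frac{(d+1)!\,d!}{2^d}\ \ge\ \frac{(2d)!}{8^d}
\end{equation}
of these matchings, all $d$ pairs of adjacent openers are permitted. The same
count holds for the mirror image, in which $d$ openers precede $(\op\cl\cl)^d$.

\begin{lem}\label{lower}
We have $a_{n+j}\ge a_na_j$ and $a_{4d}\ge g(d)^2$. Consequently
$\liminf(a_n/n!)^{1/n}\ge2^{-5/2}$, and $a_n\ge c^nn!$ for all $n$, where $c>0$
is an absolute constant.
\end{lem}

\pf Concatenating two perfect matchings creates no left or right bond, which
gives the first inequality. For the second, take the word
$(\op\op\cl)^d(\op\cl)^d(\op\cl\cl)^d$. Match the first part together with the
closers of the middle part, and the last part together with the openers of the
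middle part, in $g(d)$ ways each. Every arc then lies in a harmless pair. The
remaining assertions follow from $a_1=1$ and Stirling's formula. \qed

For any set of patterns, a \emph{cut set} of a partial matching $M$ is a set of
bonds such that every occurrence in $M$ uses at least one of them.

\begin{lem}\label{repair}
Let $\F$ be a set of perfect matchings with $n$ arcs, each having a cut set of
size at most $d$. If $n+2d\le N$ and $n\ge(1-\delta)N$, then
\[
\frac{a_N}{N!}\ \ge\ \frac{|\F|}{n!}\,e^{-C\eta(\delta)N},
\]
where $C$ is an absolute constant.
\end{lem}

\pf We may assume that the cut sets contain only left and right bonds. For some
$d_1,d_2$ with $d_1+d_2\le d$, at least $|\F|/(d+1)^2$ members of $\F$ have a cut
set with $d_1$ left bonds and $d_2$ right bonds. Let $M$ be such a member. Insert
a closer inside each of these left bonds and an opener inside each of these right
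bonds. Put $(\op\op\cl)^{d_1}$ before $M$ and $(\op\cl\cl)^{d_2}$ after it. Match
the prefix together with the inserted closers, and the suffix together with the
inserted openers, in one of the $g(d_1)g(d_2)$ ways described above.

All new arcs lie in harmless pairs, and the bonds of the cut set have
disappeared. So the result avoids $\Pi$. We recover $M$ by deleting the arcs that
meet the prefix or the suffix. With $j=N-n-2d_1-2d_2$, Lemma \ref{lower} and
\eqref{gd} give
\[
a_N\ \ge\ \frac{|\F|}{(d+1)^2}\cdot\frac{(2d_1)!\,(2d_2)!}{8^{d}}\cdot c^jj!.
\]
Both $2d$ and $j$ are at most $N-n\le\delta N$, and
\[
\frac{N!}{n!\,(2d_1)!\,(2d_2)!\,j!}\le\binom{N}{N-n}3^{N-n}
\le\Big(\frac{3e}{\delta}\Big)^{\delta N}.
\]
The lemma follows. \qed

For example, suppose that crossings are permitted, and consider the nesting
$\{1,4\},\{2,3\}$ with its left bond as a cut set. One outcome of the
construction is $\{1,3\},\{2,5\},\{4,8\},\{6,7\}$. The first two arcs are a
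harmless pair, and the closer $5$ separates the two old openers.

\section{Change of size}

This section shows that the number of avoiding matchings of one large size
controls the number of nearly avoiding matchings of every other large size. We
label each vertex by what it sees at bounded distance, and then reassemble the
labels. Labelling half-edges by rooted trees in this way is the method used by
Bordenave and Caputo \cite{BC} for sparse random graphs. Here the labels must
also determine the order of the vertices. The following lemma will show that they
usually do.

A \emph{$(\rho,h)$-loop} is a sequence of distinct arcs
$\{u_1,v_1\},\ldots,\{u_j,v_j\}$, with $1\le j\le\rho$ and with $u_i$ either end
of its arc, such that
\[
|u_{i+1}-v_i|\le\rho\quad(1\le i<j),\qquad |u_1-v_j|\le h+\rho.
\]
Loops are \emph{disjoint} if they have no common arc.

\begin{lem}\label{loops}
For all $\rho,\sigma,K$ there is a constant $C$ with the following property. If
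$s\le\sigma k$ and $V=2k+s\ge m\ge e^{C/\delta}$, then at most $k!\,e^{-Kk}$
partial matchings with $k$ arcs and $s$ singletons contain $\delta k$ or more
disjoint $(\rho,V/m)$-loops.
\end{lem}

\pf Fix the set of singletons and match the other $2k$ vertices uniformly at
random. Any $J$ prescribed disjoint arcs are present with probability at most
\[
\frac1{(2k-1)(2k-3)\cdots(2k-2J+1)}\le\frac{(k-J)!}{k!}\le\Big(\frac ek\Big)^J.
\]
There are at most $V^j(2\rho+1)^{j-1}(2V/m+2\rho+1)$ possible loops with $j$
arcs. If each has weight $(e/k)^j$, their total weight over all $j\le\rho$ is at
most $C_1k/m$, where $C_1$ depends on $\rho$ and $\sigma$. The probability of
finding $t=\lceil\delta k\rceil$ disjoint loops is therefore at most
\[
\frac{(C_1k/m)^t}{t!}\le\Big(\frac{eC_1}{\delta m}\Big)^{t}.
\]
For large $C$ this is at most $e^{-Kk}2^{-(3+\sigma)k}$. The total number of
partial matchings in question is at most $2^V2^kk!\le2^{(3+\sigma)k}k!$. \qed

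In particular, for fixed $\rho,\delta,K$ and large $n$, at most $n!\,e^{-Kn}$
perfect matchings with $n$ arcs contain $\delta n$ or more disjoint
$(\rho,0)$-loops.

\begin{theo}\label{transfer}
Let $\Pi$ be a finite set of connected patterns, and fix $\sigma,K\ge0$. There is
a constant $C\ge1$, and for each $\delta$ a positive integer
$q\le e^{C/\delta}$, with the following property. Let $V,V'\ge e^{C/\delta^2}$ be
multiples of $q$, and put $\theta=V'/V$. Suppose that
\[
V=2k+s,\qquad s\le\sigma k,\qquad a(k,s)\ge k!\,e^{-Kk}.
\]
Then there are an integer $k'$ with $|k'-\theta k|\le\delta V'$ and a set $\F$ of
partial matchings of $[V']$ with $k'$ arcs, each having a cut set of size at most
$C\delta V'$, such that
\begin{equation}\label{tr}
\log\frac{|\F|}{k'!}\ \ge\ \theta\log\frac{a(k,s)}{k!}-C\delta V'.
\end{equation}
If $s=0$, then the members of $\F$ are perfect.
\end{theo}

\pf Choose $r\ge4$ so that every pattern in $\Pi$ has at most $r$ vertices. All
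implied constants depend only on $r,\sigma,K$. Put
\[
L=2\lceil1/\delta\rceil,\qquad m=\lceil e^{C_1/\delta}\rceil,\qquad q=mL,
\]
where $C_1$ is a large constant fixed in Step 2. Divide each of $[V]$ and $[V']$
into $m$ equal intervals, called \emph{cells} and numbered from left to right.
Divide each cell into intervals of length $L$, called \emph{blocks}.

\medskip\noindent Step 1. States.
In a partial matching there are three moves. The move $\alpha$ sends a vertex to
its partner and is undefined at singletons. The moves $\beta^{\pm1}$ send $v$ to
$v\pm1$ and are defined when $v\pm1$ lies in the block of $v$. Distances are
measured by the number of moves. A word in the moves is \emph{reduced} if it has
no factor $\alpha\alpha$, $\beta\beta^{-1}$ or $\beta^{-1}\beta$. We write $vw$
for the vertex reached from $v$ by following $w$.

The \emph{state} of $v$ records, for each reduced word $w$ of length at most $r$,
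whether $vw$ is defined and, if so, the number of its cell. Call $v$ \emph{tied}
if there are two such words $w,w'$ for which $vw$ and $vw'$ lie in one cell,
although the reduced form of $w^{-1}w'$ contains $\alpha$. Being tied is a
property of the state.

An untied state determines the relative order of all the vertices $vw$, including
equalities. Indeed, two of them either lie in different cells or satisfy
$w^{-1}w'=\beta^i$, and in the latter case $vw'=vw+i$. We deduce the following.

\begin{quote}
$(*)$ Let $v$ in $M$ and $v'$ in $M'$ have the same untied state. If $v'$ is the
first vertex of an occurrence that uses no bond between different blocks, then
$M$ contains the same pattern.
\end{quote}

To see this, use connectedness to write the vertices of the occurrence as
$v'w_1<v'w_2<\cdots$, with reduced words $w_i$ of length less than $r$. Then
$vw_1<vw_2<\cdots$ as well. Each arc or marked bond is expressed by an equality
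$v'w_i\alpha=v'w_j$ or $v'w_i\beta=v'w_{i+1}$, and the same equality holds for
$v$.

\medskip\noindent Step 2. Few ties.
If $v$ is tied, follow the reduced form of $w^{-1}w'$ from $vw$ to $vw'$. If this
walk repeats a vertex, replace it by a shortest closed subwalk. In both cases the
walk contains at least one arc and repeats none. Its arcs form a
$(4r,V/m)$-loop within distance $r$ of $v$.

Among any $\delta k$ tied vertices we can choose at least $3^{-2r-1}\delta k$ at
mutual distances greater than $2r$, and their loops are disjoint. Apply Lemma
\ref{loops} with $K+1$ in place of $K$, and choose $C_1$ accordingly. It shows
that at least half of the $a(k,s)$ avoiding matchings have fewer than $\delta k$
tied vertices.

\medskip\noindent Step 3. Profiles.
The \emph{class} of a vertex records whether it is an opener, a closer or a
singleton, its state, and the state of its partner if it has one. An opener class
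$\kappa$ determines the class $\bar\kappa$ of the partner, and conversely. The
\emph{type} of a block is the sequence of the classes of its $L$ vertices. A type
determines a cell. The numbers of cells, classes and types are all at most some
$T=e^{O(1/\delta^2)}$. We take $C$ so large that
\begin{equation}\label{large}
TL\log V\le\delta^2V,\qquad TL\log V'\le\delta^2V'.
\end{equation}

The \emph{profile} of a matching of $[V]$ lists the number $x_\tau$ of blocks of
each type $\tau$. It determines the number $z_\kappa$ of vertices of each class,
and $z_\kappa=z_{\bar\kappa}$. There are at most $(V+1)^T$ profiles. Hence some
profile with fewer than $\delta k$ tied vertices is shared by at least
$a(k,s)/(2(V+1)^T)$ avoiding matchings. Fix this profile and one such matching
$M$.

Let $b=V/q$ be the number of blocks in a cell. A matching with our profile is
specified by arranging the types within each cell and then pairing the vertices
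of class $\kappa$ with those of class $\bar\kappa$. So there are at most
\[
W=\frac{b!^{\,m}}{\prod_\tau x_\tau!}\prod_\kappa z_\kappa!
\]
of them. Here and below, products and sums over $\kappa$ run through the opener
classes. Put $f(t)=t\log t$, with $f(0)=0$, and
\[
E=mf(b)-\sum_\tau f(x_\tau)+\sum_\kappa f(z_\kappa)-f(k).
\]
Since $\sum x_\tau=mb$ and $\sum z_\kappa=k$, Stirling's formula gives
$\log(W/k!)=E+O(T\log V)$. Thus
\begin{equation}\label{E}
\log\frac{a(k,s)}{k!}\le E+O(\delta V).
\end{equation}
The same two identities show that multiplying $b,x_\tau,z_\kappa,k$ by $\theta$
multiplies $E$ by $\theta$.

\medskip\noindent Step 4. Reassembly.
Put $x'_\tau=\lfloor\theta x_\tau\rfloor$. Let $b'_i\le\theta b$ be the sum of
$x'_\tau$ over the types belonging to cell $i$. Label the first $b'_i$ blocks in
cell $i$ of $[V']$ with these types in any order, using $\tau$ exactly $x'_\tau$
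times. At most $T$ blocks remain unlabelled altogether. Each vertex of a labelled
block now carries a class as its label.

Let $u_\kappa$ be the smaller of the numbers of vertices labelled $\kappa$ and
$\bar\kappa$. Join the first $u_\kappa$ vertices of each of these two kinds by an
arbitrary bijection. Vertices labelled as singletons stay singletons. Call all
remaining vertices \emph{loose}. The rounding removed at most $TL$ labels in
total, so there are at most $2TL$ loose vertices. Pair them off from left to
right, leaving at most one as a singleton.

We obtain a partial matching $M'$ whose number $k'$ of arcs does not depend on
the choices made, and $k'=\theta k+O(TL)$. By \eqref{large}, enlarging $C$ if
necessary, $|k'-\theta k|\le\delta V'$. If $s=0$, then $M'$ is perfect because
$V'$ is even. Let $\F$ be the set of all matchings obtained in this way.

Suppose that $v$ is at distance more than $r$ from every loose vertex. Then its
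state in $M'$ is the state in its label. Indeed, along any move between vertices
that are not loose, the two labels are the classes of two vertices of $M$ related
by the same move, and undefined moves are also recorded correctly. Induction on
the length of $w$ then shows that the label of $v$ gives the correct information
about $vw$.

Call a vertex \emph{exceptional} if its label has a tied state or if it is within
distance $r+1$ of a loose vertex. There are at most
$\theta\delta k+O(TL)=O(\delta V')$ exceptional vertices. Take all bonds of $M'$
between different blocks, and all bonds within distance $r$ of an exceptional
vertex. These $O(\delta V')$ bonds form a cut set. For an occurrence using none
of them would start at a vertex that is not exceptional, and $(*)$ would then
give an occurrence in $M$.

\medskip\noindent Step 5. Counting.
The number of ways to carry out Step 4 is
\[
W'=\frac{\prod_ib'_i!}{\prod_\tau x'_\tau!}\prod_\kappa u_\kappa!.
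\]
The numbers $b'_i,x'_\tau,u_\kappa,k'$ differ from
$\theta b,\theta x_\tau,\theta z_\kappa,\theta k$ by $O(TL)$ in total. Stirling's
formula and the homogeneity of $E$ therefore give
\[
\log\frac{W'}{k'!}=\theta E+O(TL\log V')=\theta E+O(\delta V').
\]

It remains to bound how often one matching $M'$ arises. Its labels can be
recovered from $M'$ and three pieces of information: the set of loose vertices,
the labels of the $O(TL)$ blocks within distance $r+1$ of them, and, for each
other tied vertex with a partner, whether it was labelled as an opener or as a
closer. Indeed, away from the loose vertices the states are correct. An untied
vertex and its partner lie in different cells, so the states tell which of them
is the opener. The labels and $M'$ determine all the choices. Hence $M'$ arises
at most
\[
(V'+1)^{2TL}(T+1)^{O(TL)}2^{\delta V'}=e^{O(\delta V')}
\]
times. So $\log(|\F|/k'!)\ge\theta E-O(\delta V')$, and \eqref{E} gives
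\eqref{tr}. \qed

\section{Existence of growth constants}

We now repair the matchings supplied by Theorem \ref{transfer}. For perfect
matchings we use the separators of Section 2, and for partial matchings we use
singletons.

\medskip
{\noindent\it Proof of Theorem \ref{t1}.}
Put $\gamma_n=n^{-1}\log(a_n/n!)$. By Lemma \ref{lower} and the bound
$(2n-1)!!\le2^nn!$, we have $\log c\le\gamma_n\le\log2$. Take $C$ and $q$ from
Theorem \ref{transfer} with $\sigma=0$ and $K=|\log c|$. Let $\delta$ be small,
and let $n,N\ge e^{2C/\delta^2}$ be arbitrary.

Let $n_1$ be the least multiple of $q$ with $n_1\ge n$. Then $n_1-n\le\delta n$,
and Lemma \ref{repair} with $d=0$ gives
\[
\gamma_{n_1}\ge\gamma_n-O(\eta(\delta)).
\]
Let $n_2$ be the largest multiple of $q$ with $n_2\le(1-4C\delta)N$. Theorem
\ref{transfer}, with $V=2n_1$ and $V'=2n_2$, gives a set $\F$ of perfect
matchings with $n_2$ arcs and with cut sets of size at most $d=2C\delta n_2$,
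such that
\[
\log(|\F|/n_2!)\ge n_2\gamma_{n_1}-2C\delta n_2.
\]
We have $n_2+2d\le N$ and $n_2\ge(1-5C\delta)N$. So Lemma \ref{repair} yields
$\gamma_N\ge\gamma_n-O(\eta(\delta))$. The roles of $n$ and $N$ can be exchanged,
and hence
\[
|\gamma_N-\gamma_n|=O(\eta(\delta))\qquad(n,N\ge e^{2C/\delta^2}).
\]
Thus $\gamma_n$ converges to a limit $\log\mu$. Taking $\delta=(2C/\log n)^{1/2}$
and letting $N\to\infty$ gives the stated error term. The lower bound on $\mu$
comes from Lemma \ref{lower}. All constants in the argument can be computed from
the size of the largest pattern, and $a_n$ can be found by exhaustive search. So
$\mu$ can be computed to any prescribed accuracy. \qed

{\noindent\it Proof of Theorem \ref{t2}.}
Clearly $\mu(\Pi)\le\mu(\Pi_0)$. Let $r$ bound the number of vertices of a
pattern in $\Pi$. The arcs and marked bonds of a pattern in $\Pi\setminus\Pi_0$
contain a cycle, so each of its occurrences contains an $(r,0)$-loop. By Lemmas
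\ref{lower} and \ref{loops}, for large $n$ at least half of the matchings that
avoid $\Pi_0$ have fewer than $\delta n$ disjoint $(r,0)$-loops. In such a
matching, choose a maximal family of disjoint loops. The at most $4r\delta n$
bonds that meet its arcs form a cut set for $\Pi$. Applying Lemma \ref{repair}
and letting $\delta\to0$, we get $\mu(\Pi)\ge\mu(\Pi_0)$.

If $\Pi_0$ is empty, then $\mu(\Pi_0)=2$. Otherwise take a tree pattern in $\Pi$
with $j$ arcs, and let $X$ count its occurrences in a uniformly random perfect
matching with $n$ arcs. The marked bonds split the pattern into $j+1$ intervals,
which can be placed in $[2n]$ in $\binom{2n-j+1}{j+1}$ ways. Each placement is an
occurrence with probability at least $(2n)^{-j}$. So $\mathbb{E}X\ge c_1n$ for
some $c_1>0$ and all large $n$.

By connectedness, an occurrence is determined by the image of any one vertex.
Hence rematching the four ends of two arcs changes $X$ by at most a constant
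$c_2$. For such a function of a random matching, the switching inequality
\cite[Theorem 2.19]{Wor} states that
\[
\Pr(|X-\mathbb{E}X|\ge t)\le2\exp(-t^2/(2nc_2^2)).
\]
Therefore $\Pr(X=0)$ is exponentially small, and $\mu(\Pi)<2$. \qed

{\noindent\it Proof of Theorem \ref{t3}.}
Let $\varphi^+(\sigma)$ and $\varphi^-(\sigma)$ be the upper and lower limits of
$k^{-1}\log(a(k,s)/k!)$ as $k\to\infty$ and $s/k\to\sigma$. Both are at most
$(3+\sigma)\log2$. Put
\[
\sigma_0=\inf\{\sigma\colon\varphi^+(\sigma)>-\infty\}.
\]
Placing a singleton before every vertex of a perfect matching destroys all bonds.
So $a(j,2j)\ge j!$, and $\sigma_0\le2$. We first prove that
\begin{equation}\label{mono}
\varphi^-(\sigma')\ge\varphi^+(\sigma)\qquad(\sigma'>\sigma).
\end{equation}

We may assume that $\varphi^+(\sigma)$ is finite. Apply Theorem \ref{transfer}
with the parameters $\sigma+1$ and $K=|\varphi^+(\sigma)|+1$, and with $\delta$
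small. Choose large $k,s$ such that $V=2k+s$ is a multiple of $q$ and
\[
|s/k-\sigma|\le\delta,\qquad k^{-1}\log(a(k,s)/k!)\ge\varphi^+(\sigma)-\delta.
\]
The divisibility can be arranged because appending singletons preserves
avoidance.

Now let $k^*$ be large and $s^*/k^*$ close to $\sigma'$. Take the largest
multiple $V'$ of $q$ with $\theta k+\delta V'\le k^*$. The members of the
resulting set $\F$ have $k'=k^*-j$ arcs, where $0\le j=O(\delta k^*)$, and at
most $(\sigma+O(\delta))k^*$ singletons. In each member, insert a singleton
inside every bond of a cut set. Then append a matching with $j$ arcs in which a
singleton precedes every opener and every closer, chosen in one of at least $j!$
ways. For small $\delta$ there are still at most $s^*$ singletons, and we append
more until there are exactly $s^*$.

The result avoids $\Pi$. Together with the positions of the $O(\delta k^*)$
singletons inserted in the cut set, it determines the member of $\F$ and the
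appended matching. Hence
\[
\frac{a(k^*,s^*)}{k^*!}\ge\frac{|\F|\,j!}{k^*!}\,e^{-O(\eta(\delta))k^*}
\ge\frac{|\F|}{k'!}\,e^{-O(\eta(\delta))k^*}.
\]
By \eqref{tr}, $\varphi^-(\sigma')\ge\varphi^+(\sigma)-O(\eta(\delta))$, and
\eqref{mono} follows. In particular, $\varphi^\pm$ are finite and nondecreasing
on $(\sigma_0,\infty)$.

Next, concatenation with a singleton in between gives
\[
a(k_1+k_2,s_1+s_2+1)\ge a(k_1,s_1)\,a(k_2,s_2).
\]
So for $\sigma_1,\sigma_2>\sigma_0$ and $0<\varepsilon<1$,
\begin{equation}\label{mix}
\varphi^-((1-\varepsilon)\sigma_1+\varepsilon\sigma_2)\ge
(1-\varepsilon)\varphi^-(\sigma_1)+\varepsilon\varphi^-(\sigma_2)-H(\varepsilon),
\end{equation}
where $H(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$.
Fix $\sigma>\sigma_2>\sigma_0$, and let $\sigma_1\downarrow\sigma$ and
$\sigma_3\uparrow\sigma$. Writing
$\sigma_3=(1-\varepsilon)\sigma_1+\varepsilon\sigma_2$, we have
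$\varepsilon\to0$. By \eqref{mono} and \eqref{mix},
\[
\varphi^-(\sigma_1)-o(1)\le\varphi^-(\sigma_3)\le\varphi^-(\sigma)
\le\varphi^+(\sigma)\le\varphi^-(\sigma_1).
\]
Thus $\varphi^-(\sigma)=\varphi^+(\sigma)$, and this function is continuous at
$\sigma$. We take $\Phi=e^{\varphi^+}$. \qed

For example, let $\Pi$ consist of the neighbor alignment and the left and right
nestings. The bijection with compositions in \cite{CFZ} gives
\[
a(k,s)=\binom{k-1+\binom{s+2}{2}}{k},
\]
so that $\sigma_0=0$ and $\Phi(\sigma)=e^2\sigma^2/2$.

\section{Patterns on runs}

This section is devoted to Theorem \ref{t4}. A \emph{run} is a maximal interval
of openers or of closers. We first count matchings with weights that depend only
on the lengths of their runs. We then show that avoidance can be replaced by such
weights.

Let $U(x)=\sum_{j\ge1}u_jx^j$ and $D(y)=\sum_{j\ge1}d_jy^j$ have coefficients in
$[0,1]$, with $u_1,u_2,d_1,d_2>0$. Give weight $u_j$ to a run of $j$ openers and
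weight $d_j$ to a run of $j$ closers. The weight of a matching is the product of
the weights of its runs. Let $b_n(U,D)$ be the total weight of the perfect
matchings with $n$ arcs, and let $A(U,D)$ be the area of the region
$U(x)D(y)\le1$ in the positive quadrant. On this region
\begin{equation}\label{tails}
x=O(\min(y^{-1/2},y^{-2})),
\end{equation}
so the area is finite.

\begin{theo}\label{area}
We have $\limsup(b_n(U,D)/n!)^{1/n}\le1/A(U,D)$. If $U$ and $D$ are polynomials,
then $(b_n(U,D)/n!)^{1/n}\to1/A(U,D)$.
\end{theo}

\pf The \emph{height} after a letter of a word is the number of openers minus the
number of closers so far. Let $h_t$ be the height after the $t$-th opener. The
number of matchings with a given word is the product of the heights just before
its closers, and this equals $h_1h_2\cdots h_n$. Write $A=A(U,D)$.

\medskip\noindent{\it Upper bound.}
Choose $0<Y_0<\cdots<Y_I$ and $X_1\ge\cdots\ge X_I>0$ with $U(X_i)D(Y_i)\le1$,
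such that $A'=\sum_iX_i(Y_i-Y_{i-1})$ is as close to $A$ as desired. Put
$\lambda=n/A'$. Split $[n]$ into consecutive intervals $J_i$ of sizes
$\lambda X_i(Y_i-Y_{i-1})+O(1)$. For $t\in J_i$ put $x_t=X_i$. Put $y_0=Y_0$, and
let $y_t$ increase in equal steps from $Y_{i-1}$ to $Y_i$ as $t$ runs through
$J_i$. Then
\[
\epsilon_t:=\log\frac{y_t}{y_{t-1}}\ge\frac{y_t-y_{t-1}}{y_t}
=\frac{1+O(1/n)}{\lambda x_ty_t}.
\]
The inequality $z\le e^{z-1}$, applied to $z=\epsilon_th_t$, gives
\[
h_t\le\frac{e^{\epsilon_t-1}}{\epsilon_t}\Big(\frac{y_t}{y_{t-1}}\Big)^{h_t-1}.
\]
For a closer $v$, let $t(v)$ be the number of openers before it. Since $h_t-1$
counts the arcs passing over the $t$-th opener, the product of the factors
$(y_t/y_{t-1})^{h_t-1}$ telescopes along each arc. It equals
$\prod_vy_{t(v)}/\prod_ty_t$. Also $\prod_te^{\epsilon_t}=Y_I/Y_0$. Hence
\[
h_1\cdots h_n\le O(1)\,(\lambda/e)^n\prod_tx_t\prod_vy_{t(v)}.
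\]

Multiply by the weight of the word and sum, allowing the runs of closers to have
arbitrary lengths. We find that $b_n$ is at most $O(1)(\lambda/e)^n$ times a sum
over the divisions of $[n]$ into intervals, in which the interval
$\{t-j+1,\ldots,t\}$ has weight $u_jx_{t-j+1}\cdots x_tD(y_t)$.

Inside $J_i$, the intervals ending at a given point have total weight at most
$U(X_i)D(Y_i)\le1$. By induction on the length, the divisions of any subinterval
of $J_i$ have total weight at most $1$. Fewer than $I$ intervals of a division
meet more than one $J_i$. Each of these has at most $n^2$ possible positions and
weight at most $U(X_1)D(Y_I)$. Thus $b_n\le n^{O(1)}(\lambda/e)^n$, and
$\limsup(b_n/n!)^{1/n}\le1/A'$.

\medskip\noindent{\it Lower bound.}
Let $U$ and $D$ be polynomials. The curve $U(x)D(y)=1$ is the graph of a smooth
decreasing function $x(y)$ on $(0,\infty)$. Fix a compact piece of it, running
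from $(x_-,y_-)$ to $(x_+,y_+)$ with $y_-<y_+$. Parametrize it by
$\tau\in[0,\tau_1]$ so that $dy/d\tau=U'(x)/U(x)$. Then
$dx/d\tau=-D'(y)/D(y)$.

Let $\lambda$ be large, and let $(x_i,y_i)$ be the point with $\tau=i/\lambda$.
For $1\le i\le\lambda\tau_1$ choose independent random integers $j_i,l_i$ with
\[
\Pr(j_i=j)=\frac{u_jx_i^j}{U(x_i)},\qquad\Pr(l_i=l)=\frac{d_ly_i^l}{D(y_i)}.
\]
They are bounded, and their means are $x\,dy/d\tau$ and $-y\,dx/d\tau$. By
Kolmogorov's inequality, with probability at least $1/2$ all partial sums of the
$j_i$ and of the $l_i$ lie within $\lambda^{2/3}$ of the corresponding values of
$\lambda\int x\,dy$ and $-\lambda\int y\,dx$. For each such outcome, form the word
\[
(\op\op\cl)^{h}\ \op^{j_1}\cl^{l_1}\op^{j_2}\cl^{l_2}\cdots\ (\op\cl\cl)^{h'},
\qquad h=\lfloor\lambda x_-y_-\rfloor,
\]
where $h'$ is chosen to bring the height back to zero. During the $i$-th pair of
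middle runs, the height is $\lambda x_iy_i+O(\lambda^{2/3})$, which is positive.
In particular $h'=\lambda x_+y_++O(\lambda^{2/3})$. The number of openers is
\[
n'=\lambda A_1+O(\lambda^{2/3}),\qquad
A_1=2x_-y_-+\int_{y_-}^{y_+}x\,dy+x_+y_+.
\]

Because $U(x_i)D(y_i)=1$, the weight of the middle runs is the probability of the
outcome times $\prod_ix_i^{-j_i}y_i^{-l_i}$. The heights at the middle openers
have product $e^{o(\lambda)}\prod_i(\lambda x_iy_i)^{j_i}$. Multiplying the two,
we get the probability times
$e^{o(\lambda)}\lambda^{\sum j_i}\prod_iy_i^{j_i-l_i}$. Summation by parts gives
\[
\sum_i(j_i-l_i)\log y_i=\lambda\Big[xy\log y\Big]_{y_-}^{y_+}
-\lambda\int_{y_-}^{y_+}x\,dy+o(\lambda).
\]
The prefix and the suffix have weight $e^{O(h+h')}$. The heights at their
$2h+h'$ openers have product at least $h!^2\,h'!$.

By \eqref{tails}, the quantities $xy$, $xy\log y$ and $xy\log(xy)$ tend to zero
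at both ends of the curve. So, given $\varepsilon>0$, we may choose $y_-$ and
$y_+$ such that $|A_1-A|\le\varepsilon$ and such that the matchings with the
above word have total weight at least
\[
\Pr(\text{outcome})\,\lambda^{n'}e^{-\lambda(A+\varepsilon)}
\]
for large $\lambda$. Given $n$, take $\lambda=(n-n^{3/4})/A_1$ and append
$(\op\cl)^{n-n'}$ to each word. Different outcomes give different words, and
$0\le n-n'\le2n^{3/4}$. Therefore
\[
b_n\ge\lambda^ne^{-\lambda(A+\varepsilon)-o(n)},\qquad
\liminf\Big(\frac{b_n}{n!}\Big)^{1/n}\ge\frac{e^{1-(A+\varepsilon)/A_1}}{A_1}.
\]
The right-hand side tends to $1/A$ as $\varepsilon\to0$. \qed

{\noindent\it Proof of Theorem \ref{t4}.}
Nondegeneracy means that $p_2,q_2>0$. Fix $L\ge2$. Cut every run, from the left,
into \emph{pieces} of length $L$ and at most one shorter piece. Give a piece of
length $j$ the weight $p_j/j!$ if it consists of openers and $q_j/j!$ if it
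consists of closers. Call a piece \emph{clean} if the sequence of its partners
avoids $\A$ or $\B$, respectively. Call it \emph{crowded} if two of its partners
lie in one piece.

A crowded piece contains an end of each arc of a two-arc $(L,0)$-loop. So the
number of crowded pieces is at most four times the size of a maximal disjoint
family of such two-arc loops. By Lemma \ref{loops}, for fixed $\delta,K$ and
large $n$, at most $n!\,e^{-Kn}$ matchings have $\delta n$ or more crowded
pieces.

The product of the symmetric groups of the pieces acts on the matchings with a
given word, and this action preserves the set of crowded pieces. The partners of
an uncrowded piece lie in different pieces, so their relative order is affected
only by the permutation applied to that piece. Hence, in each orbit, the
proportion of matchings whose uncrowded pieces are all clean is exactly the
product of the weights of the uncrowded pieces.

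For the upper bound, note that all pieces of an avoiding matching are clean, and
so have weight at least $1/L!$. Summing over the orbits that contain an avoiding
matching, we obtain
\[
a_n\le L!^{\,\delta n}\,b_n(P_L-1,Q_L-1)+n!\,e^{-Kn},\qquad
P_L(x)=\frac{\sum_{j<L}p_jx^j/j!}{1-p_Lx^L/L!},
\]
where $P_L$ is read as a power series and $Q_L$ is defined likewise. Let
$\delta\to0$ and $K\to\infty$. Theorem \ref{area} gives
\[
\limsup(a_n/n!)^{1/n}\le1/A(P_L-1,Q_L-1).
\]
As $L\to\infty$, we have $P_L(x)\to P(x)$ wherever $P(x)$ is finite, and
similarly for $Q$. The curve $(P-1)(Q-1)=1$ has area zero, so Fatou's lemma gives
$\liminf_LA(P_L-1,Q_L-1)\ge A$.

For the lower bound, let $U_L$ and $D_L$ be the truncations of $P-1$ and $Q-1$ at
degree $L$. Let $\F$ consist of the matchings with $n$ arcs in which all runs
have length at most $L$, fewer than $\delta n$ runs are crowded, and all other
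runs are clean. Since weights are at most $1$, the count by orbits gives
\[
|\F|\ge b_n(U_L,D_L)-n!\,e^{-Kn}.
\]
The bonds inside crowded runs form a cut set of size at most $L\delta n$. Take
$K$ large, apply Theorem \ref{area} and then Lemma \ref{repair} with
$n=\lfloor(1-3L\delta)N\rfloor$, and let $\delta\to0$. We get
\[
\liminf(a_N/N!)^{1/N}\ge1/A(U_L,D_L).
\]
The regions $U_LD_L\le1$ have finite area and decrease to the region of the
theorem. Hence $A(U_L,D_L)\to A$. \qed

In particular, the growth constant depends only on the numbers $p_j$ and $q_j$.
If $\B$ is empty, then $Q(y)=1/(1-y)$ and $A=\int dx/P(x)$, the integral being
taken over the range where $P$ converges. The table lists some values. Forbidding
$21$ means forbidding nestings, and then $P(x)=e^x$. Forbidding $132$ and $231$
means forbidding peaks, and then $P(x)=(e^{2x}+1)/2$. In the last row we use the
formula $1/P(x)=1-\int_0^xe^{-t^2/2}dt$ of Elizalde and Noy \cite{EN}, and $\xi$
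is the positive zero of this function.
\[
\begin{array}{c|c|c}
\A&\B&\mu=1/A\\ \hline
\emptyset&\emptyset&2\\
\{21\}&\emptyset&1\\
\{21\}&\{21\}&6/\pi^2\\
\{132,231\}&\emptyset&1/\log2\\
\{132,231\}&\{21\}&8/\pi^2\\
\{132\}&\emptyset&(1-e^{-\xi^2/2})^{-1}\approx1.796
\end{array}
\]
The second and third rows agree with the results of \cite{CL} and \cite{Zag}.

We end with two questions that our argument does not settle. The first is whether
the limit in Theorem \ref{t3} also exists at $\sigma=\sigma_0$. This includes the
case of perfect matchings with patterns that are not pure, where the separators
of Section 2 may be forbidden. The second is whether Theorem \ref{t1} has an
analogue for set partitions, with the Bell numbers in place of $n!$.

\end{document}
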